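\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sje}{\mathcal{JE}}
\newcommand{\bsell}{\overline{\mathcal E\ell\ell}}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\heta}{\widehat\eta}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

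\begin{document}

\title[Periods of elliptic surfaces and Stokes' theorem]
{The derivative of the period map for Jacobian elliptic surfaces, via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to C$ be a Jacobian elliptic surface over $\C$, of geometric genus $h$ and irregularity $q$, with non-constant $j$-invariant and with all singular fibres of type $I_1$. Let $Z\subset C$ be the ramification divisor of its classifying morphism. We give short proofs of the following results of Shepherd-Barron.
\begin{enumerate}
\item Each $a\in Z$ defines a tangent line to moduli along which the derivative of the period map is $\omega\mapsto\omega(a)[\eta_a]$. Here $\eta_a$ is a $2$-form of the second kind with a double pole on $f^{-1}(a)$.
\item The classes $[\eta_a]$, with their analogues of higher order when $Z$ is not reduced, form a basis of $H^{1,1}_{prim}(X)$. We compute their intersection numbers as residues.
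\item If $h\ge q+3$ and $8h>10(q-1)$ then generic Torelli holds. We prove this for rational Hodge structures, and without degenerations.
\end{enumerate}
The main tool is an explicit smooth form that represents $[\eta_a]$.
\end{abstract}

\maketitle

\section{Introduction}

For a family of smooth projective surfaces, the derivative of the period map attaches to each tangent vector $v$ at a point $X$ a linear map
$$\bnabla_v:H^{2,0}(X)\to H^{1,1}(X).$$
Local Torelli and local Schottky theorems describe the kernel and the image of $v\mapsto\bnabla_v$. When that image is spanned by tensors of rank $1$ one can hope to read the geometry of $X$ from it. Shepherd-Barron \cite{SB1} discovered that this happens for elliptic surfaces. Our purpose is to give an elementary proof of his theorem, and we follow his notation.

An elliptic surface $f:X\to C$ is \emph{Jacobian} if a section $\sigma$ has been chosen. We write $\sje^{gen}$ for the stack of such surfaces, with given $h=p_g(X)$ and $q=g(C)$, whose $j$-invariant is not constant and whose singular fibres have type $I_1$. A point of $\sje^{gen}$ amounts to a non-constant morphism $\phi:C\to\bsell$, unramified over $j=\infty$, to the stack of stable generalized elliptic curves. Let $Z$ be the ramification divisor of $\phi$, and put $E_a=f^{-1}(a)$ and $L=f_*\omega_{X/C}$. Primitive cohomology means the orthogonal complement of $\sigma$ and the fibre class $\xi$.

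Here is the main theorem of \cite{SB1}.

\begin{theorem}\label{main}
Let $X$ be a point of $\sje^{gen}$ and let $a\in Z$.
\begin{enumerate}
\item The point $a$ determines a line $\C v_a$ in the tangent space to $\sje^{gen}$ at $X$.
\item There is a form $\eta_a\in H^0(X,\Omega^2_X(2E_a))$ of the second kind (that is, with zero residue on $E_a$) which defines a non-zero class $[\eta_a]\in H^{1,1}_{prim}(X)$.
\item The map $\bnabla_{v_a}:H^{2,0}(X)\to H^{1,1}_{prim}(X)$ is $\omega\mapsto\omega(a)[\eta_a]$, where $\omega(a)$ is the value of $\omega$ along $E_a$ in suitable co-ordinates. Its kernel is $H^0(X,\Omega^2_X(-E_a))$. It has rank $1$ and image $\C[\eta_a]$, unless $L\cong\sO_C(a)$, when it is zero.
\end{enumerate}
\end{theorem}

The exception in (3) is the case where $E_a$ is a fixed component of $|K_X|$, and it forces $h=q$. It is missing from the statement in \cite{SB1} and was pointed out in \cite{SB2}; it really occurs (Remark \ref{example}). The hypothesis $10h>12(q-1)$ of \cite{SB1} is not needed. We also prove the extension to higher order ramification (Theorem \ref{formula}), with the exact kernel and rank.

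The proof in \cite{SB1} builds Schiffer variations of $C$ by cutting and glueing, controls the glueing by estimates, and expands a normalized basis of $2$-forms in power series. Griffiths transversality then places the resulting classes in $\Fil^1$, and a separate injectivity theorem of infinitesimal Torelli type shows that they are independent. Orthogonality requires a further differentiation, and also a base change \cite{SB2} if $|K_X|$ has base points.

We keep the idea of varying $\phi$ only near $a$, but we do it on a fixed smooth manifold, by multiplying the change in the period $\tau$ by a cut-off function. The same function turns $\eta_a$ into a smooth closed form, given in (\ref{smooth}). One sees from this form that $\eta_a$ is of the second kind and that its class lies in $\Fil^1$. Stokes' theorem computes its intersection numbers, which gives independence and orthogonality together. Finally, one differentiation shows that it is the derivative of a holomorphic $2$-form. The proof is complete at the end of Section \ref{variations}, and it uses only Riemann--Roch on $C$ and textbook facts about elliptic surfaces and Hodge structures.

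The two calculations are modelled on classical ones for curves, namely Riemann's bilinear relation for differentials of the second kind and Rauch's formula \cite{R} for the motion of a branch point. The description of the cohomology of an elliptic surface by forms of the second kind goes back to Cox and Zucker \cite{CZ}.

In the remaining sections we apply the formulae to the local Schottky and generic Torelli theorems of \cite{SB1}. The derivative of the period map at a single point does not determine $X$, because of the automorphisms of $\bsell$; this was noticed by Cox and Donagi \cite{CD}. In \cite{SB1} the difficulty is overcome, following Chakiris \cite{Ch}, by specializing to surfaces with fibres of type $I_2$ and proving a good reduction theorem with the Minimal Model Program. We shall see that the residue formula for the intersection form gives a local argument instead.

\section{Preliminaries on local periods and tangent spaces}\label{prelim}

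Fix a point $f:X\to C$ of $\sje^{gen}$ and put $N=10h+8(1-q)$. The following facts are standard \cite{Mi}:
$$\Omega^2_X=f^*\sO_C(K_C+L),\qquad \deg L=h+1-q>0,\qquad \deg Z=h^{1,1}_{prim}(X)=N.$$
So $H^0(X,\Omega^2_X(nE_a))=H^0(C,K_C+L+na)$ for all $n\in\Z$, and $H^1(C,K_C+L)=0$. In the Hodge filtration of $H^2_{prim}(X)$ we have $\Fil^2=H^{2,0}$, $\Fil^1=(\Fil^2)^\perp$ and $H^{1,1}_{prim}=\Fil^1/\Fil^2$.

Let $a\in Z$ have ramification index $e=e(a)$. The fibre $E_a$ is smooth, so over a small disc $D$ with co-ordinate $z$ centred at $a$ we have
$$X_D=f^{-1}(D)=(D\times\C_\zeta)/(\Z+\tau(z)\Z),\qquad \operatorname{Im}\tau>0,$$
and $\sigma$ is given by $\zeta=0$. Since $\tau$ is an \'etale co-ordinate on $\bsell$, the derivative $\tau'=d\tau/dz$ vanishes at $a$ to order $e-1$. We take the discs so small that $\tau'$ has no other zero and that the discs around different points of $Z$ are disjoint.

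Write $\zeta=x+\tau y$ with $x,y\in\R/\Z$. This identifies $X_D$ with $D\times(\R/\Z)^2$ as an oriented smooth manifold. Put
$$\lambda=dx+\tau\,dy=d\zeta-y\,d\tau.$$
The first expression shows that $\lambda$ is well defined on $X_D$, and the second that it has type $(1,0)$. Moreover
$$d\lambda=d\tau\wedge dy,\qquad dz\wedge\lambda=dz\wedge d\zeta .$$

Now let $\Phi:\sC\to\bsell$ be a deformation of $\phi$ and let $v$ be a tangent vector to its base. Since $\phi$ is \'etale outside $Z$, there is on $C-Z$ a unique lift $\theta_v$ of $v$ that is killed by $d\Phi$. In local co-ordinates near a point of $Z$,
\begin{equation}\label{lift}
\theta_v=v-\frac{\partial_v\tau}{\tau'}\,\partial_z .
\end{equation}
Taking the polar part of $-\theta_v$ defines a linear map
$$\pol:T_{\sje^{gen}}(X)\to H^0(C,T_C(Z)/T_C).$$
It is injective, for if $\theta_v$ has no poles then it trivializes the first order deformation of $(C,\phi)$.

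\section{Variations of the period $\tau$ and the derivative of the period map}\label{variations}

Fix $a\in Z$ and a smooth function $\rho$ with compact support in $D$ that equals $1$ near $a$. Let $P_a$ be the space of meromorphic functions $u$ on $D$ such that $u\tau'$ is holomorphic. That is, $u$ is allowed a pole of order at most $e-1$ at $a$.

Let $u\in P_a$. Since $H^1(C,K_C+L)=0$, there is a meromorphic $2$-form $\eta(u)$ on $X$, with poles only on $E_a$, such that $\eta(u)+du\wedge\lambda$ is holomorphic on $X_D$. It is unique modulo $H^{2,0}(X)$. On $X-E_a$ define
\begin{equation}\label{smooth}
\heta(u)=\eta(u)+d(\rho u\lambda)=\bigl(\eta(u)+\rho\,du\wedge\lambda\bigr)+\beta(u),
\end{equation}
where
$$\beta(u)=u\,d\rho\wedge\lambda+\rho u\,d\tau\wedge dy .$$

\begin{lemma}\label{forms}
\begin{enumerate}
\item $\heta(u)$ extends to a smooth closed form on $X$, equal to $\beta(u)$ modulo smooth forms of type $(2,0)$. Its class $[\eta(u)]$ lies in $\Fil^1H^2_{prim}(X)$, and $\eta(u)$ is of the second kind.
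\item If $u_1,u_2\in P_a$ then
$$[\eta(u_1)]\cdot[\eta(u_2)]=2\pi i\,\Res_a(u_1u_2\,d\tau).$$
Classes attached to different points of $Z$ are orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bracket in (\ref{smooth}) is a smooth $(2,0)$-form on $X$, by the choice of $\eta(u)$. The form $\beta(u)$ is smooth because $d\rho$ vanishes near $a$ and $u\,d\tau$ is holomorphic. So $\heta(u)$ is smooth, and it is closed by continuity.

Each term of $\beta(u)$ has a factor of type $(1,0)$, so the class is orthogonal to $H^{2,0}$. It is primitive because $\beta(u)$ restricts to zero on the fibres, where $d\rho=d\tau=0$, and on $\sigma$, where $\lambda=dy=0$. By (\ref{smooth}) the class of $\eta(u)$ on $X-E_a$ is the restriction of a class on $X$, so its residue vanishes.

(2) A form of type $(2,0)$ has zero product with any $2$-form that has no $(0,2)$-component. So $\heta(u_1)\wedge\heta(u_2)=\beta(u_1)\wedge\beta(u_2)$. This vanishes for different points of $Z$, since the supports are then disjoint. For a single point it equals
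$$2\rho u_1u_2\,d\rho\wedge\lambda\wedge d\tau\wedge dy=-d(\rho^2)\wedge u_1u_2\,d\tau\wedge dx\wedge dy .$$
Integrate over the fibres and apply Stokes' theorem on the complement of a small disc around $a$. The result is
$$-\int_{|z|\ge\epsilon}d(\rho^2u_1u_2\,d\tau)=\oint_{|z|=\epsilon}u_1u_2\,d\tau=2\pi i\,\Res_a(u_1u_2\,d\tau).\qedhere$$
\end{proof}

The kernel of $H^2(X,\C)\to H^2(X-E_a,\C)$ is $\C\xi$, so $[\eta(u)]$ is the primitive representative of the class that $\eta(u)$ defines modulo $\xi$. Its image in $H^{1,1}_{prim}(X)$, which we denote in the same way, depends only on the polar part of $u$, and does so linearly.

\begin{proposition}\label{derivative}
For each $w\in P_a$ there is a $1$-parameter variation of $X$ whose tangent vector $v$ has $\pol(v)=w\,\partial_z$. If $\omega\in H^{2,0}(X)$ equals $g(z)\,dz\wedge\lambda$ on $X_D$, then
$$\bnabla_v\,\omega=[\eta(wg)]\quad\text{in }H^{1,1}_{prim}(X).$$
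\end{proposition}

\begin{proof}
On $D$ put
$$\tau_t=\tau+t\rho w\tau',\qquad \lambda_t=dx+\tau_t\,dy .$$
Let $K=\Supp d\rho$ and let $A$ be a relatively compact open neighbourhood of $K$ in $D-\{a\}$. For $t$ in a small disc $\Delta$ we have $\operatorname{Im}\tau_t>0$, and $\tau_t$ is a local diffeomorphism on $A$, because $\tau'$ has no zero on $\overline A$.

Give $C\times\Delta$ the product charts over $C-K$ and the charts $(\tau_t,t)$ over $A$. These are compatible, because $\rho$ is locally constant outside $K$. For the resulting complex structure $\tau_t$ is holomorphic on $D\times\Delta$. It therefore defines a holomorphic family of elliptic curves $\C/(\Z+\tau_t\Z)$, which we identify with $X_D\times\Delta$ by $\zeta=x+\tau_ty$. Outside $\Supp\rho$ this family is constant, and we extend it as the constant family over the rest of $C$. We obtain a holomorphic family $(X_t)$ in $\sje^{gen}$, with $X_0=X$, whose underlying smooth manifold is $X\times\Delta$. Near $a$ we have $\tau_t=\tau+tw\tau'$, so $\pol(v)=w\,\partial_z$ by (\ref{lift}).

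Extend $\omega$ to a section $(\omega_t)$ of the Hodge bundle, and let a dot denote $\partial/\partial t$ at $t=0$. Since the smooth manifold is fixed, the closed form $\dot\omega$ represents $\nabla_v\omega$. Outside $\Supp\rho$ the complex structure is constant, so $\dot\omega$ has type $(2,0)$ there.

Over $D$ we have $\omega_t=\alpha_t\wedge\lambda_t$, where $\alpha_t$ is a $1$-form on $D$ that is holomorphic for the complex structure with parameter $t$. We claim that
$$\dot\alpha\equiv wg\,d\rho\quad\text{modulo forms of type }(1,0).$$
Outside $K$ this holds because the complex structure of $D$ is constant and $d\rho=0$. On $A$ we can write $\alpha_t=G_t\,d\tau_t$ with $G_0=g/\tau'$, and then $\dot\alpha=\dot G\,d\tau+G_0\,d(\rho w\tau')\equiv wg\,d\rho$. Hence, modulo forms of type $(2,0)$,
$$\dot\omega=\dot\alpha\wedge\lambda+g\,dz\wedge\rho w\tau'\,dy\equiv wg\,d\rho\wedge\lambda+\rho wg\,d\tau\wedge dy=\beta(wg).$$
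By Lemma \ref{forms}, $\dot\omega-\heta(wg)$ is then a closed form of type $(2,0)$, and so is holomorphic.
\end{proof}

For $2\le k\le e(a)$ let $v_{a,k}$ be the tangent vector given by $w=z^{1-k}$, and put $\eta_{a,k}=\eta(z^{1-k})/(k-1)$. So $\eta_{a,k}\in H^0(X,\Omega^2_X(kE_a))$ is of the second kind and has polar part $z^{-k}dz\wedge d\zeta$.

\begin{theorem}\label{formula}
\begin{enumerate}
\item The classes $[\eta_{a,k}]$, for $a\in Z$ and $2\le k\le e(a)$, form a basis of $H^{1,1}_{prim}(X)$. If $Z$ is reduced then this basis is orthogonal.
\item If $\omega=\sum_pg_pz^p\,dz\wedge d\zeta$ near $E_a$, then
$$\bnabla_{v_{a,k}}\omega=\sum_{p=0}^{k-2}(k-1-p)\,g_p\,[\eta_{a,k-p}].$$
\item The kernel of $\bnabla_{v_{a,k}}$ is $H^0(X,\Omega^2_X(-(k-1)E_a))$ and its rank is
$$k-1-h^0(C,(k-1)a-L).$$
In particular, if $k\le h+1-q$ then $[\eta_{a,2}],\ldots,[\eta_{a,k}]$ is a basis of its image.
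\end{enumerate}
\end{theorem}

\begin{proof}
(1) The number $\Res_a(z^{-m-n}d\tau)$ is zero for $m+n<e$ and is non-zero for $m+n=e$. So, by Lemma \ref{forms}, the intersection matrix of the classes is block diagonal, with one block for each $a$, and each block is anti-triangular with non-zero anti-diagonal entries. The classes are therefore independent in $\Fil^1/\Fil^2$, and there are $\deg Z=N$ of them.

(2) This is Proposition \ref{derivative} for $w=z^{1-k}$.

(3) By (1) and (2), $\omega$ is in the kernel exactly when $g_0=\cdots=g_{k-2}=0$. The rank is then $h^0(K_C+L)-h^0(K_C+L-(k-1)a)$, and Riemann--Roch gives the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $v_a=v_{a,2}$, $\eta_a=\eta_{a,2}$ and $\omega(a)=g_0$. The vector $v_a$ spans $\pol^{-1}H^0(T_C(a)/T_C)$, so it is non-zero and its line depends only on $a$. The rest is the case $k=2$ of Theorem \ref{formula}, since $\deg L>0$ implies that $h^0(C,a-L)=0$ unless $L\cong\sO_C(a)$.
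\end{proof}

\begin{remark}\label{example}
Suppose that $q\ge1$ and that $C$ has a function $s$ of degree $2$ with a double pole at $a$. Put $L=\sO_C(a)$, and take for the Weierstrass coefficients $g_4\in H^0(4L)$ and $g_6\in H^0(6L)$ general polynomials in $s$ of degrees $2$ and $3$. The discriminant has $12$ simple zeros, so we get a point of $\sje^{gen}$ with $h=q$. Since $j$ is a function of $s$ and $j(a)\ne0,1728,\infty$, the point $a$ lies in $Z$, with $e(a)=2$. Here $\bnabla_{v_a}=0$.

For $q\le5$ these surfaces satisfy $10h>12(q-1)$. The case $q=2$ also shows that the condition $h+q-1\ge e(a)$, under which the rank is asserted in \cite{SB1} to be $k-1$, should read $h+1-q\ge e(a)$.
\end{remark}

\section{A local Schottky theorem}\label{schottky}

The construction in Proposition \ref{derivative} can be carried out with several parameters, and at all points of $Z$ at once. This gives an $N$-parameter family on whose tangent space $\pol$ is bijective. Since $\pol$ is injective on $T_{\sje^{gen}}(X)$, we recover the fact \cite{SB1,SB2} that $\sje^{gen}$ is smooth of dimension $N$ and that $\pol$ is an isomorphism.

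Regard $d\zeta$ as a local generator of $L$. A change of basis in the period lattice divides $d\zeta$ by a factor $\gamma\tau+\delta$, and divides $d\tau$ by its square. So
$$\kappa=d\tau\otimes(d\zeta)^{-2}$$
is a well defined meromorphic section of $K_C-2L$. At a nodal fibre $d\zeta$ still generates $L$, and $2\pi i\tau$ is the logarithm of a local co-ordinate. Hence the divisor of $\kappa$ is $Z-j^*(\infty)$. The same change of basis does not affect the polar part of $du\wedge d\zeta$ for a given section $u\,d\zeta$ of $L(Z)$, because $u\,d\tau$ is holomorphic. We can therefore state the results of Section \ref{variations} without co-ordinates.

\begin{corollary}[Local Schottky]\label{intrinsic}
The maps $\pol$ and $u\,d\zeta\mapsto[\eta(u)]$ give isomorphisms
$$T_{\sje^{gen}}(X)\cong H^0(T_C(Z)/T_C),\qquad H^0(L(Z)/L)\cong H^{1,1}_{prim}(X).$$
Under them $\bnabla_v\omega$ is the contraction $\pol(v)\ctr\omega$ with $\omega\in H^0(K_C+L)$, and
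\begin{equation}\label{yukawa}
\bnabla_v\omega\cdot\bnabla_v\omega=2\pi i\sum_{a\in Z}\Res_a\bigl((\pol(v)\ctr\omega)^2\,\kappa\bigr).
\end{equation}
\end{corollary}

In particular, the period map is an immersion at $X$ if and only if no point of $Z$ is a base point of $|K_C+L|$. For this infinitesimal Torelli theorem see \cite{S,Kl,SB2}; here it is a consequence of Theorem \ref{formula} and plays no part in its proof.

\section{Recovering $X$ from its variation of Hodge structure}\label{recover}

From now on assume that $h\ge q+3$ and $8h>10(q-1)$. These inequalities say that $n=\deg(K_C+L)$ satisfies
$$n\ge2q+2,\qquad N>2n .$$
We use Saint-Donat's theorem \cite{SD} that a curve of genus $q$, embedded by a complete linear system of degree at least $2q+2$, is an intersection of quadrics.

Let $\sje^0\subset\sje^{gen}$ be the open substack where $Z$ is reduced and the $N$ values $j(a)$, for $a\in Z$, are distinct from each other and from $0$ and $1728$. It is dense. Indeed, if $z$ is chosen so that $\tau=\tau(a)+z^e$, then our variations add to $\tau$ an arbitrary small polynomial of degree at most $e-2$. Taking $e=2$ shows also that the $j(a)$ are local co-ordinates on $\sje^0$. For a point of $\sje^0$ the map $j:C\to\PP^1$ has ramification index $3$ at every point over $0$, index $2$ at every point over $1728$ and at the points of $Z$, and index $1$ elsewhere.

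\begin{proposition}\label{rigid}
Let $(X_b)$ and $(X'_b)$ be families over a polydisc $B$, each defining an \'etale map $B\to\sje^0$. If their polarized variations of Hodge structure on $H^2_{prim}$ are isomorphic, then $X_b\cong X'_b$ for every $b$.
\end{proposition}

We identify the two variations, and mark with a prime the objects attached to the second family. The proof consists of three lemmas. The first, with its proof, is due to Shepherd-Barron \cite{SB1}.

\begin{lemma}\label{curve}
For each $b$ we have $C=C'$ and $Z=Z'$ inside $\PP(H^{2,0}(X_b)^\vee)$, and $\C v_a=\C v'_a$ for all $a\in Z$. There is an isomorphism $L\cong L'$ that induces the given identification $H^0(K_C+L)=H^0(K_C+L')$.
\end{lemma}

\begin{proof}
If $v=\sum c_av_a$ then, by Theorem \ref{formula}, the kernel of $\bnabla_v$ consists of the forms that vanish at every $a$ with $c_a\ne0$. Since $K_C+L$ is very ample, $\bnabla_v$ has rank $1$ exactly when one $c_a$ is non-zero, and its kernel then determines the point $a$ of projective space. So the variation determines $Z$ and the lines $\C v_a$. As $N>2n$, every quadric through $Z$ contains $C$, so $C$ is the intersection of these quadrics. Finally, $K_C+L$ is the hyperplane bundle.
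\end{proof}

Thus there is a single family of curves $\sC\to B$, with $N$ disjoint sections that make up $Z$, and two holomorphic maps $j,j':\sC\to\PP^1$.

\begin{lemma}\label{mobius}
We have $\pol=\pol'$, and $j'=\mu\circ j$ for some $\mu\in PGL_2(\C)$ that fixes $0$ and $1728$.
\end{lemma}

\begin{proof}
Fix $b$ and take $v=v_a$. By Lemma \ref{curve} each of the lifts $\theta_v$ and $\theta'_v$ has a simple pole at $a$ and no other pole. Near another section $c$ of $Z$ choose a relative co-ordinate $z$ with $\tau=\tau(c)+z^2$, where $\tau(c)$ is a function on $B$. Since $\theta_v$ is regular at $c$, formula (\ref{lift}) gives $\partial_v\tau(c)=0$. So $\theta_v$ is tangent to the section $z=0$, which is $c$. The same holds for $\theta'_v$. Therefore
$$\theta_v-\theta'_v\in H^0\Bigl(C,T_C\bigl(a-\textstyle\sum_{c\ne a}c\bigr)\Bigr).$$
This line bundle has degree $4-2q-N<0$, so $\theta_v=\theta'_v$. By linearity this is true for all $v$, and so $\pol=\pol'$.

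At a general point of $\sC$ the vectors $\theta_v$ span the kernel of $dj$ and the $\theta'_v$ span that of $dj'$. So $j'$ is, near such a point, a function of $j$ alone. Let $\Gamma\subset\PP^1\times\PP^1$ be the image of one fibre of $\sC$ under $(j,j')$. Then an open subset of $\sC$ maps into $\Gamma$, and hence all of $\sC$ does. Every fibre $C_b$ therefore maps onto the normalization $\widetilde\Gamma$.

We finish with an argument adapted from \cite{SB1}. A branch value of the first projection $\widetilde\Gamma\to\PP^1$ is a branch value of $j|_{C_b}$ for every $b$. Since the $j(a)$ are co-ordinates on $B$, it must be $0$ or $1728$. The projection is then a cyclic cover, totally ramified over both points. Its degree divides both $3$ and $2$, so is $1$. The same applies to the second projection, so $\Gamma$ is the graph of some $\mu\in PGL_2(\C)$. The only values over which $j|_{C_b}$, or $j'|_{C_b}$, is branched for every $b$ are $0$ and $1728$. They have different ramification indices, so $\mu$ fixes each of them.
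\end{proof}

\begin{lemma}\label{identity}
$j'=j$.
\end{lemma}

\begin{proof}
Fix $b$ and identify $L'$ with $L$ by Lemma \ref{curve}. Then $R=\kappa'/\kappa$ is a rational function on $C$ with divisor $j^*(\infty)-j^*(p)$, where $p=\mu^{-1}(\infty)$.

Let $a\in Z$ and choose $\omega$ with $\omega(a)\ne0$. The local section $s=\pol(v_a)\ctr\omega$ of $L$ has a simple pole at $a$, so $s^2\kappa$ has a simple pole there too. Apply (\ref{yukawa}) to both families. The left hand sides agree and $\pol=\pol'$, so
$$\Res_a(s^2\kappa)=\Res_a(s^2\kappa')=R(a)\Res_a(s^2\kappa).$$
Hence $R(a)=1$ for every $a\in Z$.

If $p\ne\infty$ then $R$ is a non-zero constant multiple of $1/(j-p)$. This is impossible, because the values $j(a)$ are distinct. So $\mu$ fixes $\infty$ as well as $0$ and $1728$, and is the identity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
The Weierstrass coefficients $g_4\in H^0(4L)$ and $g_6\in H^0(6L)$ have no common zero, so $j=1728g_4^3/(g_4^3-27g_6^2)$ determines their divisors. Since $L'=L$ and $j'=j$, we get $g_4'=c_4g_4$ and $g_6'=c_6g_6$ for non-zero constants with $c_4^3=c_6^2$. If $c^2=c_6/c_4$ then $c_4=c^4$ and $c_6=c^6$, so the two surfaces are isomorphic.
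\end{proof}

\section{Generic Torelli}

What remains is the usual passage from a variational statement to a generic one; compare \cite{D}.

\begin{theorem}[Generic Torelli]\label{torelli}
Assume that $h\ge q+3$ and $8h>10(q-1)$. For $X$ outside a subset of measure zero in $\sje^{gen}$, every $X'$ in $\sje^{gen}$ that admits a Hodge isometry $H^2_{prim}(X,\Q)\cong H^2_{prim}(X',\Q)$ is isomorphic to $X$. In particular, the period map has degree $1$ onto its image.
\end{theorem}

\begin{proof}
Cover $\sje^0$ by countably many \'etale polydiscs $B$ and $\sje^{gen}$ by countably many \'etale polydiscs $B'$, and trivialize the cohomology over each of them. For each pair $B,B'$ and each of the countably many rational isometries $\gamma$, let $Y\subset B\times B'$ be the analytic set where $\gamma$ respects the Hodge filtrations. Write $Y$ as a countable union of complex manifolds, each of which maps, via $B'$, either into $\sje^0$ or into its complement. Discard the complement of $\sje^0$ and the critical values of all the projections from these manifolds to the polydiscs $B$. By Sard's theorem we have discarded a set of measure zero.

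Suppose that $X=X_b$ has not been discarded and that $X'=X'_{b'}$ is as in the statement. Then $(b,b')$ lies on one of our manifolds, and the projection to $B$ has a local section through it. This gives a holomorphic map $\psi:(B,b)\to(B',b')$ that identifies the two variations of Hodge structure. The period map of $B$ is an immersion, by Corollary \ref{intrinsic}, so $\psi$ is an immersion. Both polydiscs have dimension $N$, so $\psi$ is a local isomorphism. Its image is open, so meets $\sje^0$ and therefore lies in $\sje^0$. Now Proposition \ref{rigid} gives $X\cong X'$.
\end{proof}

\end{document}
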